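\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\title{Predictions of the Quark-Gluon String Model with all enhanced diagrams for $pp$ at asymptotic energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Multiparticle production is studied in the Quark-Gluon String Model with eikonal multi-Pomeron vertices and a renormalized intercept $1+\Delta_0>1$. All enhanced diagrams are summed, loops included. Inclusive spectra grow as $s^{\Delta_0}$, but the total cross-section is governed by a different parameter, which lies strictly between $\Delta_0$ and the bare value $\Delta$. The limiting distribution of $\ln N/\ln s$ is obtained in closed form. It has a branch that is absent in the non-enhanced model.
\end{abstract}

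\section{Introduction}

Most particles in $pp$ collisions come from soft processes. These are described by the Reggeon calculus and the AGK cutting rules \cite{AGK}, which assign a cross-section to each configuration of cut Pomerons. The Quark-Gluon String Model (QGSM) \cite{QGSM} turns every cut Pomeron into two strings of hadrons.

Kaidalov and Poghosyan \cite{KP} predicted rapidity and multiplicity distributions at LHC in this model, keeping only non-enhanced diagrams. Their asymptotic laws are $dN/dy\sim s^{\Delta}/\ln^2s$ and $\langle N\rangle\sim s^{\Delta}/\ln s$. They expected interactions between Pomerons to change these into $\ln^2 s$ and $\ln^3 s$.

Approximate summations of enhanced diagrams \cite{Cardy,DKLT,KPT} lead instead to a non-enhanced model with a renormalized intercept $1+\Delta_0$. For $\Delta_0>0$ they give $\sigma_{tot}\simeq8\pi\alpha'\Delta_0\ln^2s$ and $\langle N\rangle\sim s^{\Delta_0}/\ln s$, with the same $\Delta_0$ in both formulas \cite{DKLT}. Ostapchenko resummed all net graphs, a large class of loops and their cuts, and confirmed this reduction in the dense limit of small impact parameters \cite{O1,O2,O3}. Recent calculations of multiplicity distributions keep non-enhanced \cite{LR}, tree \cite{Braun} or large-loop \cite{Roa} diagrams. Stochastic methods include all loops and have given numerical total, elastic and diffractive cross-sections \cite{KBB}.

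In this paper we sum all cut diagrams for $\Delta_0>0$, at arbitrary coupling. The power growth of the multiplicity survives, so the logarithmic laws expected in \cite{KP} do not hold in this regime. However, the reduction to a non-enhanced model fails for the cross-sections and for the multiplicity distribution. The correct asymptotic laws are Eqs.~(\ref{strict}), (\ref{sigma}), (\ref{law}) and (\ref{top}).

\section{QGSM with enhanced diagrams}

Let $\xi=\ln(s/s_0)$. The projectile is at rapidity $y=0$ and transverse position $x=0$. The target $T$ is at $y=\xi$, $x=b$. Multi-Pomeron vertices lie at points $(y_i,x_i)$ in between, labelled in order of rapidity.

The vertex joining $m\ge1$ and $n\ge1$ Pomerons, $m+n\ge3$, is point-like and equals $G\gamma^{m+n}$ \cite{KPT,O3}. We add the vertex $m=n=1$ and compensate by lowering the bare intercept $1+\Delta$ to $1+\Delta_0$, where
\begin{equation}
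\Delta_0=\Delta-G\gamma^2 .
\end{equation}
Chains of the added vertices rebuild the bare Pomeron, so this is only a rearrangement. A line between two points with $t=y_j-y_i>0$ has the eikonal
\begin{equation}\label{chi}
\chi_{ij}=\gamma_i\gamma_j\,e^{\Delta_0t}\,p_{t+r_i+r_j}(x_j-x_i),\qquad
p_t(x)=\frac{e^{-x^2/4\alpha't}}{4\pi\alpha't}.
\end{equation}
Here $(\gamma_i,r_i)=(\gamma,0)$ for a vertex. For a proton $(\gamma_i,r_i)=(g,r)$, with $r=R^2/2\alpha'$.

We assume $\Delta_0>0$. The positive parameters $G,\gamma,g,R,\alpha'$ are otherwise arbitrary. For orientation, the fit of Ref.~\cite{O1}, which has a finite vertex radius, corresponds to $\Delta=0.18$ and $\Delta_0\approx0.05$. The real part of the amplitude and the sharing of energy between Pomerons are neglected. Each cut Pomeron emits a Poisson number of particles, with density $\rho$ per unit rapidity along its length.

The cutting rules are the usual ones \cite{AGK,O2,O3}:
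\begin{itemize}
\item A line lies to the left ($+$) or to the right ($-$) of the cut, with weight $-\chi_{ij}$, or it is cut, with weight $2\chi_{ij}$. A set of $n$ identical lines has a factor $1/n!$.
\item A vertex has at least one line on its lower (projectile) side and at least one on its upper side. If all its lines are $+$, or all are $-$, its weight is $-G$.
\item A cut vertex has weight $G/2$. On each side it must have either a cut line, or both a $+$ and a $-$ line.
\end{itemize}
For the triple-Pomeron diagram these rules give the familiar ratios $1:-4:2$.

We give each cut line an extra factor $e^{-H_{ij}}$, where $H_{ij}\ge0$ is any function of its end points. The sum of all diagrams at fixed $b$ is denoted by $F[H]$. It is defined by the following order of operations. We sum over lines at fixed vertex positions, integrate with $x_i$ in a bounded region $\Lambda$, and sum over the number of vertices. Finally we let $\Lambda\to\mathbb{R}^2$.

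\medskip\noindent\emph{Summation of the diagrams.}
Consider four conditions on the lines at one side of a vertex: no restriction, $[*]$; only $+$ lines or none, $[+]$; only $-$ lines or none, $[-]$; no lines, $[0]$. By inclusion and exclusion the full vertex is
\begin{equation}\label{vertex}
-G\sum_{a=\pm}([a]-[0])\otimes([a]-[0])+\frac G2\,D\otimes D,\qquad D=[*]-[+]-[-]+[0].
\end{equation}
The two factors refer to the lower and upper sides. The protons carry $[*]$.

Let the upper side of $i$ carry $[a]$ and the lower side of $j$ carry $[a']$. The sum over lines between them is $\exp(-\kappa_{aa'}\chi_{ij})$, with
\[
\kappa_{**}=2(1-e^{-H_{ij}}),\qquad \kappa_{*\pm}=\kappa_{\pm*}=\kappa_{++}=\kappa_{--}=1,
\]
and $\kappa=0$ otherwise. Given the upper conditions $a_i$ of all earlier points, put
\[
X^a_j=\sum_{i<j}\kappa_{a_ia}\chi_{ij},\qquad f^a=1-e^{-X_j^a}.
\]
After the sum on its lower side, the vertex (\ref{vertex}) becomes $\sum_{a=*,\pm}\Gamma_a([a]-[0])$, where
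\begin{equation}\label{rates}
\Gamma_*=\frac G2(f^++f^--f^*),\qquad \Gamma_\pm=\frac G2(f^\pm-f^\mp+f^*).
\end{equation}

Since $0\le\kappa_{**}\le2$, each of $X^+,X^-,X^*$ is at most the sum of the other two. The function $1-e^{-X}$ is increasing and subadditive, so all three $\Gamma_a$ are non-negative. A vertex with $[0]$ has no effect on later points. The series in the number of vertices is therefore the Dyson series of a Markov process in rapidity, in which vertices of type $a$ are born with density $\Gamma_a$. It converges because the total rate in $\Lambda$ is bounded. Thus
\begin{equation}\label{F}
F[H]=\E\exp(-X^*_T).
\end{equation}
For $H=0$ no $\pm$ vertex is ever born, and $F=1$. This is $s$-channel unitarity.

Moreover, every configuration of cut vertices and cut lines has non-negative weight. Fix such a configuration. On a side with a cut line the uncut lines are unrestricted. On any other side of a cut vertex there must be at least one $+$ line and at least one $-$ line. The $+$ and $-$ parts of the diagram are then summed independently under identical conditions, and give the square of a real number. The remaining factors are positive.

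To justify this regrouping, write each condition ``at least one line'' as a difference, as above. After the sum over uncut lines, every pair joined by cut lines has a factor $e^{-2\chi_{ij}}$, which compensates the sum over their number. The terms with $n$ vertices are thus bounded in absolute value by $(\mathrm{const}\cdot G\xi|\Lambda|)^n/n!$.

Finally, $\sum_a\Gamma_a\le2G\sum_i\chi_{ij}$. The process in the whole plane is therefore dominated by a branching process with finitely many points below $\xi$. Hence (\ref{F}) has a limit as $\Lambda\to\mathbb{R}^2$, given by the same formula and continuous as $H\to0$. By the continuity theorem for Laplace transforms, it defines a probability distribution of cut Pomerons at each $b$.

The three kinds of lines are those of cut Reggeon field theory \cite{cut}, and the link between uncut diagrams and directed percolation is well known \cite{DP}. Ref.~\cite{Cardy21} discusses the difficulty of obtaining the AGK weights from positive probabilities. For eikonal vertices, Eq.~(\ref{rates}) removes it.

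\medskip\noindent\emph{Cascades.}
Take Poisson points with density $G$ in $(y,x)$ and add the two protons. Join each pair by an independent Poisson number of lines with mean $\chi_{ij}$. The projectile cascade $\A$ consists of the projectile and the Poisson points reached from it along paths of increasing rapidity. When it is revealed in order of rapidity, new points $j$ appear with density
\begin{equation}\label{casc}
G(1-e^{-Z_j}),\qquad Z_j=\sum_{i\in\A,\ i<j}\chi_{ij}.
\end{equation}
The target cascade $\B$ is defined in the same way with rapidity reversed. The part of $\A$ below a given rapidity is independent of the part of $\B$ above it. For $y_1\le y_2$ put
\begin{equation}
\Omega(y_1,y_2)=\sum_{i\in\A,\ y_i\le y_1}\ \sum_{j\in\B,\ y_j\ge y_2}\chi_{ij}.
\end{equation}

The summation above, with only $+$ lines, gives the elastic $S$-matrix as the probability that no path joins the protons. Thus $S(b)=\E e^{-\Omega(y,y)}$ for any $y$. We need two further consequences of (\ref{F}).

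\medskip
(A) \emph{The cut Pomerons crossing a rapidity $y$ are distributed as follows. Generate $\A$ below $y$ and $\B$ above $y$, and join $i\in\A$ to $j\in\B$ by independent Poisson numbers of lines with means $2\chi_{ij}$.}

\medskip
To see this, let $H_{ij}=0$ unless the line crosses $y$. Below $y$ we have $X^*=0$, so only $*$ vertices are born, and they form $\A$. Above $y$ the $\pm$ vertices are born with total density $Gf^*$, where
\[
X_j^*=h_j+\sum_{i\ \mathrm{of\ type}\ \pm}\chi_{ij},\qquad
h_j=\sum_{i\in\A,\ y_i\le y}2(1-e^{-H_{ij}})\chi_{ij}.
\]
This is a cascade fed by a source that sends to each $j$ a Poisson number of lines with mean $h_j$. Equation (\ref{F}) is the probability that this cascade misses the target. That happens exactly when no source line ends on $\B$. So $F=\E\exp(-\sum_{j\in\B,\,y_j>y}h_j)$, which is (A).

In particular, the number $n(y_1,y_2)$ of cut Pomerons covering $[y_1,y_2]$ is Poisson with random mean $2\Omega(y_1,y_2)$. For $y_1=y_2$ this has the form of the Mueller--Salam formula \cite{MS}.

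\medskip
(B) \emph{For any region $K$, the probability that some cut Pomeron starts outside $K$ is at most $\Prob(\A\not\subset K)$. The same holds for upper ends, with $\B$ in place of $\A$.}

\medskip
Take $H_{ij}=h$ for $i\notin K$ and $H_{ij}=0$ otherwise. Until $\A$ leaves $K$ we have $X^*=0$, so $F\ge\Prob(\A\subset K)$. Now let $h\to\infty$. The second statement follows from the symmetry of the cutting rules.

\section{Analytical results}

\noindent\emph{Rapidity distribution.}
Define the dressed proton coupling
\[
W(y)=\sum_{i\in\A,\ y_i\le y}\gamma_ie^{-\Delta_0y_i},\qquad w(y)=\E W(y),\qquad w(0)=g .
\]
Integrating (A) over $b$ and using $\int p_t\,d^2x=1$, we obtain at every energy
\begin{equation}\label{incl}
\frac{d\sigma}{dy}=2\rho\,e^{\Delta_0\xi}\,w(y)\,w(\xi-y).
\end{equation}
The factorized form is the usual AGK cancellation. By (\ref{casc}),
\[
\frac{dw}{dy}=G\gamma e^{-\Delta_0y}\int d^2x\;\E(1-e^{-Z(y,x)}).
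\]
From $1-e^{-Z}<Z$ we get $0<dw/dy<G\gamma^2w$. So at mid-rapidity the local exponent $d\ln(d\sigma/dy)/d\xi$ always lies between $\Delta_0$ and $\Delta$.

Iterating the same inequality bounds the averages by chains of lines, that is, by the bare Pomeron:
\begin{equation}\label{bare}
\E Z(y,x)\le g\gamma e^{\Delta y}p_{y+r}(x),\qquad \E\,\Omega(y,y)\le g^2e^{\Delta\xi}p_{\xi+2r}(b).
\end{equation}
Now use $\E(1-e^{-Z})\le\min(1,\E Z)$. The integral over $x$ is then $O((1+y)^2)$, so $dw/dy\le\mathrm{const}\,(1+y)^2e^{-\Delta_0y}$. Hence $W=W(\infty)$ has a finite mean $w_\infty$, and in the central region
\begin{equation}\label{incl2}
d\sigma/dy\simeq2\rho\,w_\infty^2\,(s/s_0)^{\Delta_0}.
\end{equation}
This confirms, with all loops included, the power found in \cite{DKLT,KPT}.

\medskip\noindent\emph{Growth of the interaction radius.}
We show that the cascade spreads in the transverse plane with a definite speed $v$. Writing $v^2=4\alpha'\Delta_F$, we prove that
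\begin{equation}\label{strict}
\Delta_0<\Delta_F<\Delta
\end{equation}
for all values of the couplings. Put $v_0=2\sqrt{\alpha'\Delta_0}$.

Start a cascade from a single vertex at the origin, and fix a unit vector $\hat e$. Let $\tau(d)$ be the first rapidity at which the cascade has a point with $\hat e\cdot x\ge d>0$. The direct children of the origin form a Poisson process with density $G(1-e^{-\chi})$, where $\chi=\gamma^2e^{\Delta_0y}p_y(x)$.

In the region $\hat e\cdot x\ge v_0y+d$, $y\ge1$, the eikonal $\chi$ is bounded. So $1-e^{-\chi}\ge c\chi$ there, for some $c>0$. Also
\begin{equation}\label{flux}
\int_{\hat e\cdot x\ge v_0y+d}\chi\,d^2x
=\frac{\gamma^2e^{\Delta_0y}}2\,\mathrm{erfc}\,\frac{v_0y+d}{\sqrt{4\alpha'y}}
\simeq\frac{\gamma^2e^{-v_0d/2\alpha'}}{2\sqrt{\pi\Delta_0y}}
\end{equation}
at large $y$. The rapidity $\tau_1(d)$ of the first child with $\hat e\cdot x\ge v_0y+d$ therefore obeys $\Prob(\tau_1>y)\le\mathrm{const}\cdot e^{-c'\sqrt y}$. Thus $\E\tau(d)\le\E\tau_1(d)<\infty$.

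The existence of $v$ follows by a standard subadditivity argument \cite{Ham}. The descendants of the first point to reach distance $d$ form an independent copy of the cascade. Hence $\tau(d+d')\le\tau(d)+\tau'(d')$, with $\tau'$ an independent copy of $\tau$, and
\begin{equation}\label{vdef}
\frac1v\equiv\lim_{d\to\infty}\frac{\E\tau(d)}d=\inf_{d>0}\frac{\E\tau(d)}d .
\end{equation}
For any fixed $d_0$, $\tau(d)$ is at most a sum of $\lceil d/d_0\rceil$ independent copies of $\tau(d_0)$. The law of large numbers then gives $\E(\tau(d)/d-1/v)_+\to0$. Together with (\ref{vdef}), this implies
\begin{equation}\label{lln}
\tau(d)/d\to1/v\quad\mbox{in probability}.
\end{equation}
By isotropy, $v$ does not depend on $\hat e$.

For the lower bound in (\ref{strict}), pass to the child that defines $\tau_1(d)$ and repeat the step. After $n$ steps the rapidity $Y_n$ is a sum of $n$ independent copies of $\tau_1$, and the displacement is at least $v_0Y_n+nd$. Therefore
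\begin{equation}\label{lower}
v\ge v_0+\frac{d}{\E\tau_1(d)}>v_0 .
\end{equation}
The reduction of Refs.~\cite{DKLT,KPT} fails at this point. The flux (\ref{flux}) is not integrable in $y$, so vertices keep appearing ahead of the renormalized disc, and each starts a new disc.

For the upper bound, summing over paths gives
\[
\E\sum_ie^{k\hat e\cdot x_i-\omega y_i}\le\sum_{n\ge0}\mu^n,\qquad
\mu(k,\omega)=G\int dy\,d^2x\,(1-e^{-\chi})\,e^{k\hat e\cdot x-\omega y}.
\]
Since $1-e^{-\chi}<\chi$, we have
\[
\mu<\mu_0\equiv\frac{G\gamma^2}{\omega-\Delta_0-\alpha'k^2}\qquad(\omega>\Delta_0+\alpha'k^2).
\]
At $k=\sqrt{\Delta/\alpha'}$ and $\omega=2\Delta$ we have $\mu_0=1$. So $\mu<1$ at this point, and by continuity also at some $\omega<2\Delta$. The sum over $i$ is then almost surely finite, which gives $v\le\omega/k<2\sqrt{\alpha'\Delta}$. This completes the proof of (\ref{strict}).

The gap between $\Delta_F$ and $\Delta_0$ need not be small. If the triple-Pomeron coupling $G\gamma^3$ is sent to zero at fixed $\Delta$ and $\Delta_0$, that is $\gamma\to0$, then
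\begin{equation}\label{weak}
\Delta_F\to\Delta .
\end{equation}
To prove this, note that the cascade is a thinning of the branching random walk with offspring density $G\chi$. This walk does not depend on $\gamma$, and the probability of any deletion below a fixed rapidity tends to zero. The density $G(1-e^{-\chi})$ increases as $\gamma$ decreases, so the tail bound on $\tau_1$ is uniform. Hence $\E\tau(d)$ tends to its value for the branching walk.

By Biggins' theorem \cite{Big}, the rightmost point of a surviving walk whose offspring density has Laplace transform $\mu_0$ moves, almost surely, with speed $\inf\{\omega/k:\ k>0,\ \mu_0(k,\omega)\le1\}$. Here this speed is $2\sqrt{\alpha'\Delta}$. Apply (\ref{vdef}) and (\ref{lln}) to both processes, and let first $\gamma\to0$ and then $d\to\infty$. This gives $\liminf v\ge2\sqrt{\alpha'\Delta}$, and (\ref{weak}) follows. The lowering of a front speed by fluctuations, seen in the upper bound of (\ref{strict}), is familiar from \cite{BD}.

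We now return to the proton. For every $\delta>0$, each of the following statements holds with probability tending to one as $\xi\to\infty$.

\medskip
(C1) \emph{The cascade $\A$ lies in the cone $K=\{|x|\le vy+\delta\xi\}$.}

(C2) \emph{For given $0\le t\le\xi$ and $\hat e$, it contains a point with $t-\delta\xi\le y_i\le t$ and $|x_i-vt\hat e|\le\delta\xi$. The convergence is uniform in $t$ and $\hat e$.}

\medskip
For a vertex cascade, (C1) follows from (\ref{lln}) applied to a sufficiently fine finite grid of directions and of values of $d/\xi$. The proton's eikonal is a constant multiple of that of a vertex at $(-r,0)$. So $\A$ can be embedded in a finite union of vertex cascades, and (C1) holds for it too.

In (C2) the proton itself serves if $t\le\delta\xi/(1+v)$. Otherwise apply (\ref{lln}) to the descendants of its first child. For any $\delta'>0$ this gives a point with $y_i\le t$ and $\hat e\cdot x_i\ge vt-\delta'\xi$. By (C1), $|x_i|\le vy_i+\delta'\xi$. These inequalities imply $y_i\ge t-2\delta'\xi/v$ and $|x_i-vt\hat e|^2=O(\delta')\xi^2$. Taking $\delta'$ small proves (C2).

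\medskip\noindent\emph{Multiplicity at fixed impact parameter.}
Let $N$ be the number of particles in a rapidity interval $J\subset[0,\xi]$ of length $|J|\ge1$. This may be a detector window or the full phase-space. Put
\[
u_*=v-\sqrt{v^2-v_0^2},\qquad k_*=u_*/2\alpha' .
\]
Then $0<u_*<v_0$, and $k_*$ is the smaller root of $\Delta_0+\alpha'k^2=vk$. Define
\begin{equation}\label{phi}
\varphi(u)=\min_{0\le k\le k_*}(\Delta_0+\alpha'k^2-ku)=
\begin{cases}
\Delta_0-u^2/4\alpha', & u\le u_*,\\
k_*(v-u), & u\ge u_*.
\end{cases}
\end{equation}
At $b=u\xi\hat e$ and $\xi\to\infty$,
\begin{equation}\label{fixedb}
\frac{\ln N}{\xi}\to\varphi(u)\ \mbox{ in probability for }0\le u<v,\qquad
\Prob(N\ge1)\to0\ \mbox{ for }u>v .
\end{equation}

We first prove the upper bound. By (B) and (C1), with probability tending to one, every cut Pomeron starts in $K$ and ends in the corresponding cone $K'$ of the target. For such end points, with $t=y_j-y_i$,
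\[
\hat e\cdot(x_j-x_i)\ge u\xi-v(\xi-t)-2\delta\xi .
\]
Use $-x^2/4\alpha't\le\alpha'k^2t-k\hat e\cdot x$ in (\ref{chi}). This gives
\[
\chi_{ij}\le\frac{\mathrm{const}}{t+r_i+r_j}\,
\exp\left[(\Delta_0+\alpha'k^2-vk)t+k(v-u+2\delta)\xi\right].
\]
For $0\le k\le k_*$ the coefficient of $t$ is non-negative, so $t$ may be replaced by $\xi$ in the exponent. With the best $k$, the exponent is at most $(\varphi(u)+2k_*\delta)\xi$.

Both cascades have density at most $G$. The sections of the cones have area $O(\xi^2)$, and $1/t$ is integrable over $y_i<y<y_j$. By (A), the mean number of such Pomerons crossing any $y$ is therefore at most $\mathrm{const}\cdot\xi^5e^{(\varphi+2k_*\delta)\xi}$. The mean number of particles they emit is at most $\rho\xi$ times this bound. Since $\delta$ is arbitrary, Markov's inequality gives the upper bound in (\ref{fixedb}). For $u>v$ we have $\varphi<0$, so the probabilities of $N\ge1$ and of $n(y,y)\ge1$ both tend to zero.

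For the lower bound, choose $[y,y+1]\subset J$. It suffices to find one term of $\Omega(y,y+1)$ of size $e^{(\varphi-O(\delta))\xi}$. Indeed, $n(y,y+1)$ and the number of particles from these Pomerons are then Poisson variables with exponentially large means.

For $u\le u_*$ the line joining the two protons is such a term. For $u_*<u<v$ put $\ell=(v-u)/(v-u_*)$. Choose $t_1\le y$ and $t_2\ge y+1$ in $[0,\xi]$ with $t_2-t_1=\ell\xi$. By (C2) there are points $i\in\A$ and $j\in\B$, with $y_i\le t_1$ and $y_j\ge t_2$, that lie within $O(\delta\xi)$ of
\[
(t_1,\ vt_1\hat e)\qquad\mbox{and}\qquad(t_2,\ b-v(\xi-t_2)\hat e).
\]
Their transverse separation is $u_*\ell\xi+O(\delta\xi)$. Hence
\[
\frac{\ln\chi_{ij}}\xi=\ell\left(\Delta_0-\frac{u_*^2}{4\alpha'}\right)+O(\delta)=k_*(v-u)+O(\delta),
\]
and (\ref{fixedb}) is proved. On the linear branch, the multiplicity is thus supplied by Pomerons stretched between the edges of the two cascades.

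\medskip\noindent\emph{Cross-sections and multiplicity distribution.}
For $u<v$ we have just seen that $\Omega(y,y)\to\infty$, so $S\to0$. For $u>v$,
\[
1-S\le1-\E e^{-2\Omega(y,y)}=\Prob(n(y,y)\ge1)\to0 .
\]
By (\ref{bare}), the region $|b|>L\xi$ with $L>2\sqrt{\alpha'\Delta}$ contributes exponentially little to every cross-section. We may therefore integrate over $b$ by bounded convergence. With $\sigma_{in}=\sigma(N\ge1)$, the result is
\begin{equation}\label{sigma}
\sigma_{tot}\simeq2\sigma_{in}\simeq2\sigma_{el}\simeq8\pi\alpha'\Delta_F\ln^2s .
\end{equation}
By (\ref{strict}), the coefficient is strictly larger than the value $8\pi\alpha'\Delta_0$ of Ref.~\cite{DKLT}. By (\ref{weak}), the ratio of the two tends to $\Delta/\Delta_0$ at weak coupling.

In the same way, $\sigma(N>e^{\nu\xi})\simeq\pi u^2\xi^2$ for $0<\nu<\Delta_0$, where $u$ solves $\varphi(u)=\nu$. Introduce
\[
q=\frac{u_*}v=1-\sqrt{1-\Delta_0/\Delta_F},\qquad \nu_*=2q(1-q)\Delta_F .
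\]
The limiting multiplicity distribution is then
\begin{equation}\label{law}
\boxed{\ \lim_{s\to\infty}\frac{\sigma\big(N>(s/s_0)^\nu\big)}{\sigma_{in}}=
\begin{cases}
\left(1-\dfrac{\nu}{2q\Delta_F}\right)^2, & 0<\nu\le\nu_*,\\[3mm]
\dfrac{\Delta_0-\nu}{\Delta_F}, & \nu_*\le\nu\le\Delta_0,\\[3mm]
0, & \nu\ge\Delta_0 .
\end{cases}\ }
\end{equation}
It is the same for all intervals $J$. Its two parameters are fixed by the inclusive spectrum (\ref{incl2}) and by the total cross-section (\ref{sigma}).

In the non-enhanced model $\Delta_F=\Delta_0$, $q=1$ and $\nu_*=0$. Then $\ln N/\ln s$ is uniform on $(0,\Delta_0)$, which is the familiar law $\sigma_n\propto1/n$ for $n$ cut Pomerons. With enhanced diagrams this law survives only above $\nu_*$. The first branch of (\ref{law}) is new, and it contains a fraction $1-q^2>0$ of all inelastic events. Already for $\Delta_F=4\Delta_0/3$ this fraction is $3/4$, and $\nu_*=2\Delta_0/3$.

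\medskip\noindent\emph{The highest multiplicities.}
Equation (\ref{law}) does not resolve the end point $\nu=\Delta_0$, where most of the particles are produced. Let $J$ be such that $|J\cap[Y,\xi-Y]|/|J|\to1$ for each fixed $Y$. Central windows and the full phase-space both qualify. Put $N_0=2\rho|J|e^{\Delta_0\xi}/4\pi\alpha'\xi$. Then for every $t>0$
\begin{equation}\label{top}
\frac{\sigma(N>tN_0)}{4\pi\alpha'\xi}\to\E\ln_+\frac{W_1W_2}{t},
\end{equation}
where $W_1$ and $W_2$ are independent copies of $W$, and $\ln_+x=\max(\ln x,0)$.

For the proof, fix $Y$ and write $b^2=4\alpha'\xi\beta$, so that $d^2b=4\pi\alpha'\xi\,d\beta$. Let $N_Y\le N$ count the particles emitted in $J\cap[Y,\xi-Y]$ by the Pomerons that cover $[Y,\xi-Y]$. The sum $\Omega(Y,\xi-Y)$ has finitely many terms. So by (A) and (\ref{chi}), at fixed $\beta$,
\[
N_Y/N_0\to W_1(Y)W_2(Y)e^{-\beta}\quad\mbox{in distribution}.
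\]
Also, by (A) and (\ref{incl}),
\[
\int d\beta\,\frac{\E N_Y}{N_0}\to w(Y)^2,\qquad \int d\beta\,\frac{\E N}{N_0}\to w_\infty^2 .
\]
By Fatou's lemma, the region $\beta>L$ contributes asymptotically at most $w(Y)^2e^{-L}$ to the first integral. With Markov's inequality, this allows us to integrate $\Prob(N_Y>tN_0)$ over $\beta$. We obtain (\ref{top}) for $N_Y$, with $W(Y)$ in place of $W$. Furthermore,
\[
\limsup_{\xi\to\infty}\int d\beta\ \Prob(N-N_Y>\varepsilon N_0)\le\frac{w_\infty^2-w(Y)^2}{\varepsilon}.
\]
Letting $Y\to\infty$ and then $\varepsilon\to0$ proves (\ref{top}).

Without enhanced diagrams $W=g$, and the distribution ends sharply at $N=g^2N_0$. With them $W$ is unbounded, because any number of vertices can appear at $y<1$. Enhanced diagrams therefore generate a Good--Walker distribution of couplings \cite{GW}, and the sharp edge becomes a tail.

From (\ref{incl}) and (\ref{sigma}), $\langle N\rangle\simeq w_\infty^2N_0/\Delta_F\xi$. By (\ref{law}), $N/\langle N\rangle\to0$ in probability, so KNO scaling \cite{KNO} is not restored. Table~\ref{tab} collects the results.

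\begin{table}[h]
\caption{Asymptotic predictions for $\Delta_0>0$.}
\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcc}
\hline
 & Non-enhanced, intercept $1+\Delta_0$ & All enhanced diagrams\\
\hline
$\sigma_{tot}$ & $8\pi\alpha'\Delta_0\xi^2$ & $8\pi\alpha'\Delta_F\xi^2$\\
central $dN/dy$ & $\rho g^2e^{\Delta_0\xi}/(2\pi\alpha'\Delta_0\xi^2)$ & $\rho w_\infty^2e^{\Delta_0\xi}/(2\pi\alpha'\Delta_F\xi^2)$\\
$\sigma(N>e^{\nu\xi})/\sigma_{in}$ & $1-\nu/\Delta_0$ & Eq.~(\ref{law})\\
$\sigma(N>tN_0)/(4\pi\alpha'\xi)$ & $\ln_+(g^2/t)$ & $\E\ln_+(W_1W_2/t)$\\
\hline
\end{tabular}
\end{center}
\end{table}

The quasi-eikonal coefficient $C$ of Ref.~\cite{KP} is easily included. It amounts to giving each proton the coupling $g\sqrt C$ with probability $1/\sqrt C$, and zero otherwise. Then $\sigma_{tot}$ and all production cross-sections are evaluated at $g\sqrt C$ and divided by $C$, while $\sigma_{el}$ is divided by $C^2$. Since $v$ does not depend on $g$, Eqs.~(\ref{strict}) and (\ref{law}) are unchanged.

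\section{Conclusion}

We have obtained the asymptotic rapidity and multiplicity distributions of QGSM with all enhanced diagrams, for eikonal vertices and $\Delta_0>0$. Inclusive spectra measure $\Delta_0$, whereas cross-sections measure a strictly larger parameter $\Delta_F$. No choice of a single intercept in the non-enhanced model reproduces both. The two parameters together determine the multiplicity law (\ref{law}).

Equations (\ref{F}) and (\ref{incl}) hold at every energy. The limit laws require $\Delta_0\ln s\gg1$, so they are not numerical predictions for LHC, and no fit to data has been made. The parameter $\Delta_F$ is defined by (\ref{vdef}) and bounded, but is not given in closed form. Energy sharing and the case $\Delta_0\le0$ are not covered.

\begin{thebibliography}{99}
\bibitem{AGK} V.A. Abramovskii, V.N. Gribov and O.V. Kancheli, Sov. J. Nucl. Phys. 18 (1974) 308.
\bibitem{QGSM} A.B. Kaidalov and K.A. Ter-Martirosyan, Phys. Lett. B117 (1982) 247.
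\bibitem{KP} A.B. Kaidalov and M.G. Poghosyan, arXiv:0910.2050.
\bibitem{Cardy} J.L. Cardy, Nucl. Phys. B75 (1974) 413.
\bibitem{DKLT} M.S. Dubovikov, B.Z. Kopeliovich, L.I. Lapidus and K.A. Ter-Martirosyan, Nucl. Phys. B123 (1977) 147.
\bibitem{KPT} A.B. Kaidalov, L.A. Ponomarev and K.A. Ter-Martirosyan, Sov. J. Nucl. Phys. 44 (1986) 468.
\bibitem{O1} S. Ostapchenko, arXiv:hep-ph/0602139.
\bibitem{O2} S. Ostapchenko, arXiv:hep-ph/0612175.
\bibitem{O3} S. Ostapchenko, arXiv:1003.0196; arXiv:1010.1869.
\bibitem{LR} E.G.S. Luna and M.G. Ryskin, arXiv:2603.27778.
\bibitem{Braun} M.A. Braun, arXiv:2612.16228.
\bibitem{Roa} M. Roa, arXiv:2611.16081.
\bibitem{KBB} R.S. Kolevatov, K.G. Boreskov and L.V. Bravina, arXiv:1105.3673; see also arXiv:1212.0691.
\bibitem{cut} P. Suranyi, Phys. Rev. D12 (1975) 2124; M. Ciafaloni, G. Marchesini and G. Veneziano, Nucl. Phys. B98 (1975) 472, 493.
\bibitem{DP} P. Grassberger and K. Sundermeyer, Phys. Lett. B77 (1978) 220; J.L. Cardy and R.L. Sugar, J. Phys. A13 (1980) L423.
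\bibitem{Cardy21} J. Cardy, arXiv:2104.09735.
\bibitem{MS} A.H. Mueller and G.P. Salam, Nucl. Phys. B475 (1996) 293.
\bibitem{Ham} J.M. Hammersley, Ann. Probab. 2 (1974) 652.
\bibitem{Big} J.D. Biggins, Ann. Appl. Probab. 5 (1995) 1008.
\bibitem{BD} E. Brunet and B. Derrida, Phys. Rev. E56 (1997) 2597.
\bibitem{GW} M.L. Good and W.D. Walker, Phys. Rev. 120 (1960) 1857.
\bibitem{KNO} Z. Koba, H.B. Nielsen and P. Olesen, Nucl. Phys. B40 (1972) 317.
\end{thebibliography}

\end{document}
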